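# Prescribing zeros of several orthogonal polynomials on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Totik proved that one can prescribe the $n$-th orthogonal polynomial on the unit circle together with $N-n$ zeros of the $N$-th, and asked whether the $N$-th polynomial is then unique. We show that the $N-n$ zeros can be distributed among all of $\Phi_{n+1},\dots,\Phi_N$ in any way allowed by counting parameters. The polynomial $\Phi_n$ and the zeros assigned to $\Phi_N$ remain arbitrary. The other zeros need only avoid an explicit set of real codimension at least two. We also determine when exceptions occur: the Simon–Totik distributions and their iterates are the only distributions of $N-n$ zeros that are always solvable. For these the solution is unique and real-analytic in the data, which answers the question of Simon and Totik.

## 1. Introduction

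A *measure* means a probability measure on the unit circle with infinite support, and $\Phi_k(\mu)$ is its $k$-th monic orthogonal polynomial. Let $\mathbb D$ be the open unit disk. Let $\mathcal S_d$ be the set of monic polynomials of degree $d$ with all zeros in $\mathbb D$, so that $\mathcal S_0=\{1\}$. It is a connected open semialgebraic subset of $\mathbb C^d=\mathbb R^{2d}$.

### Known results

Alfaro and Vigil [1], answering a question of Turán, showed that given $\Phi_n$ one can prescribe one zero of $\Phi_{n+1}$. This was generalized as follows.

**Theorem (Simon–Totik [11]).** *For $n<N$, $\Phi\in\mathcal S_n$ and $P\in\mathcal S_{N-n}$, there is a measure $\mu$ with $\Phi_n(\mu)=\Phi$ and $P\mid\Phi_N(\mu)$.*

Simon and Totik left open whether $\Phi_N(\mu)$ is unique. To my knowledge, their theorem and its iterates are still the strongest results on prescribing zeros in $\mathbb D$.

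Measures defined by one zero in each degree are studied in [2]. Arlinskiĭ, Golinskii and Tsekanovskiĭ [3] give a corresponding existence theorem for truncated CMV matrices. Their uniqueness theorem concerns a different problem, in which the recurrence coefficients are given at the opposite end. Related inverse problems with zeros on the circle itself are treated in [7, 12].

### The problem

A *pattern* is a vector $m=(m_1,\dots,m_M)$ of nonnegative integers. Put
$$s_k=m_1+\dots+m_k,\qquad s_0=0,\qquad X_m=\mathcal S_{m_1}\times\dots\times\mathcal S_{m_M}.$$
Given $n\ge0$, $\Phi\in\mathcal S_n$ and $P=(P_1,\dots,P_M)\in X_m$, we seek a measure with
$$\Phi_n(\mu)=\Phi,\qquad P_k\mid\Phi_{n+k}(\mu)\quad(1\le k\le M).\tag{1}$$
We identify two solutions if they have the same $\Phi_{n+M}$. A pattern is called

- *admissible* if $s_k\le k$ for all $k$;
- *full* if it is admissible and $s_M=M$;
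- a *block pattern* if it is full and $s_k=k$ whenever $m_k>0$.

Admissibility is the analogue of the Pólya condition in Birkhoff interpolation [9]. The Simon–Totik theorem is the case $m=(0,\dots,0,M)$, and block patterns are exactly the concatenations of such patterns.

### New results

All dimensions and codimensions below are real. The empty set has infinite codimension.

**Theorem A.**

**(a)** *Let $m$ be admissible. There is a relatively closed semialgebraic set $E_m\subset X_m$ with these two properties.*

- *If $P\notin E_m$, then (1) is solvable for every $n\ge0$ and every $\Phi\in\mathcal S_n$.*
- *For every fixed $P_M$, the set of $(P_1,\dots,P_{M-1})$ with $P\in E_m$ has codimension at least $2$ in $\prod_{k<M}\mathcal S_{m_k}$.*

*If $m$ is full, one can take*
$$E_m=\bigcup_{t=1}^M\bigl\{P:\ \text{for some measure }\nu,\ \ P_{t+j}\mid\Phi_j(\nu)\ \text{ for all }0\le j\le M-t\bigr\}.\tag{2}$$

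**(b)** *If $m$ is full and $\Phi$ is fixed, then for almost every $P$ the number of solutions is finite and odd.*

**(c)** *If $m$ is not admissible and $\Phi$ is fixed, then the $P$ for which (1) is solvable form a semialgebraic set of codimension at least $2$.*

For $m=(0,\dots,0,M)$, the space $\prod_{k<M}\mathcal S_{m_k}$ is a point. Hence $E_m$ is empty, and (a) is the Simon–Totik theorem.

In the first new case, one prescribes $\Phi_n$, a factor $V$ of $\Phi_{n+M}$ of degree $M-1$, and one zero $a$ of $\Phi_{n+k}$, where $k<M$. By (2), this is possible unless $a$ is one of the at most $k-1$ zeros of the $(k-1)$-st orthogonal polynomial for the weight $|V|^{-2}$.

The next theorem shows that an exceptional set is needed for every full pattern not covered by [11].

**Theorem B.** *Let $m$ be full.*

**(a)** *If $m$ is a block pattern, then (1) has exactly one solution for every $(\Phi,P)$, and it is real-analytic in $(\Phi,P)$. In particular, $\Phi_N$ is unique in the Simon–Totik theorem.*

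**(b)** *If $m$ is not a block pattern, then for every $\Phi$ there is a $P$ with infinitely many solutions. For every $\Phi$ with $\Phi(0)\ne0$, including $\Phi=1$, there is a $P$ with no solution.*

Theorem A also has a version for infinitely many zeros. We give $\mathbb D^{\mathbb N}$ the product of the normalized area measures.

**Corollary C.** *Let $k_1\le k_2\le\cdots$ be positive integers and let $\Phi\in\mathcal S_n$. Consider the sequences $(a_i)\in\mathbb D^{\mathbb N}$ for which some measure satisfies*
$$\Phi_n(\mu)=\Phi,\qquad \Phi_{n+k_i}(\mu)(a_i)=0\quad\text{for all }i.$$
*If $k_i\ge i$ for all $i$, then almost every sequence has this property. Otherwise almost none does.*

The idea of using Brouwer degree comes from [11]. We apply it to a different map, defined on the closed polydisk of recurrence coefficients, and compute the degree by induction on the pattern.

The uniqueness in Theorem B(a) comes from recognizing the Simon–Totik problem as a moment problem of the type solved by Byrnes, Gusev and Lindquist [5] and Georgiou and Lindquist [6]. Section 4 gives a direct version of their convexity argument.

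## 2. Preliminaries

For $Q\in\mathcal S_d$ put $Q^*(z)=z^d\overline{Q(1/\bar z)}$. We use three classical facts [10, Sections 1.5 and 1.7].

**(F1)** $\Phi_k\in\mathcal S_k$ and $\Phi_k=z\Phi_{k-1}+\Phi_k(0)\Phi_{k-1}^*$. The map $\mu\mapsto(\Phi_k(0))_{k\ge1}$ is a bijection from measures onto $\mathbb D^{\mathbb N}$.

**(F2)** For $Q\in\mathcal S_d$, the probability measure $d\mu_Q=c_Q|Q(e^{i\theta})|^{-2}d\theta$ has $\Phi_d(\mu_Q)=Q$.

**(F3)** $\Phi_d(\mu)=\Phi_d(\nu)$ if and only if $\mu$ and $\nu$ agree on trigonometric polynomials of degree at most $d$. In that case $\Phi_k(\mu)=\Phi_k(\nu)$ for all $k\le d$.

Thus $(\Phi_1(0),\dots,\Phi_d(0))\mapsto\Phi_d$ is a real-polynomial bijection $\mathbb D^d\to\mathcal S_d$. In particular, each $\Phi_k$ with $k\le d$ is a semialgebraic function of $\Phi_d$.

We use the standard properties of Brouwer degree [8]. We also use that semialgebraic sets are finite unions of submanifolds, that semialgebraic maps do not increase dimension, and that those with finite fibres preserve it [4].

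For a holomorphic $b:\mathbb D\to\overline{\mathbb D}$ and $\gamma\in\overline{\mathbb D}^M$, define
$$f_0=b,\qquad f_k=\frac{\gamma_k+zf_{k-1}}{1+\bar\gamma_kzf_{k-1}}\quad(1\le k\le M).\tag{3}$$
Each $f_k$ maps $\mathbb D$ holomorphically into $\overline{\mathbb D}$. The denominators have modulus at least $1-|z|$, so $f_k$ depends continuously on $(b,\gamma)$ for locally uniform convergence. If $|\gamma_k|=1$, then $f_k\equiv\gamma_k$.

If $b=\Phi/\Phi^*$ and $\gamma\in\mathbb D^M$, then (F1) gives
$$f_k=\Phi_{n+k}/\Phi_{n+k}^*,\qquad\text{where }\Phi_n=\Phi,\quad \Phi_{n+j}(0)=\gamma_j.$$

For $Q\in\mathcal S_d$ and $f$ holomorphic in $\mathbb D$, put
$$R_Qf=\left(\frac1{2\pi i}\oint_{|z|=r}\frac{z^jf(z)}{Q(z)}\,dz\right)_{0\le j<d}\in\mathbb C^d,$$
where $r<1$ exceeds the moduli of the zeros of $Q$. This is continuous in $(Q,f)$.

Write $f=Qg+p$ with $g$ holomorphic and $p$ a polynomial of degree less than $d$. The entries of $R_Qf$ are the coefficients of $z^{-1},\dots,z^{-d}$ in the expansion of $p/Q$ at infinity. So $R_Qf=0$ if and only if $f/Q$ is holomorphic. If $Q$ has simple zeros, the residue theorem shows that $R_Qf$ is an invertible complex-linear transform of the values of $f$ at those zeros.

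Define
$$F_{b,P}:\overline{\mathbb D}^M\to\mathbb C^{s_M},\qquad F_{b,P}(\gamma)=(R_{P_k}f_k)_{k=1}^M.$$
For $b=\Phi/\Phi^*$, **the solutions of (1) correspond bijectively to the zeros of $F_{b,P}$ in the open polydisk $\mathbb D^M$.**

We will also use the prescribed zeros as coordinates. Let $k_1\le\dots\le k_{s_M}$ list each index $k$ exactly $m_k$ times. For $a\in\mathbb D^{s_M}$, define $P(a)\in X_m$ by
$$P_k=\prod_{i:\,k_i=k}(z-a_i).$$

## 3. Proof of Theorem A

In Lemma 1 and Proposition 2, the pattern $m$ is full and $E_m$ is given by (2). Note that $m_M\ge1$.

**Lemma 1.**

(i) *If $F_{b,P}$ has a zero on the boundary of $\mathbb D^M$ for some $b$, then $P\in E_m$.*

(ii) *$E_m$ is semialgebraic and closed in $X_m$.*

(iii) *Every slice of $E_m$ with $P_M$ fixed has codimension at least $2$. Consequently $X_m\setminus E_m$ is dense and path connected.*

*Proof.* We claim that $P\in E_m$ if and only if there are $t\in\{1,\dots,M\}$ and $\gamma\in\overline{\mathbb D}^M$ with
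$$|\gamma_t|=1,\qquad R_{P_k}f_k=0\quad(t\le k\le M).\tag{4}$$
This condition does not involve $b$, because $f_t\equiv\gamma_t$.

Suppose (4) holds. Increasing $t$ if necessary, we may assume $|\gamma_k|<1$ for $k>t$. The functions $\bar\gamma_tf_{t+j}$ satisfy (3), with initial function $1$ and parameters $\bar\gamma_t\gamma_{t+j}\in\mathbb D$ for $j\ge1$. They therefore equal $\Phi_j(\nu)/\Phi_j(\nu)^*$ for some measure $\nu$, and so $P\in E_m$. Conversely, given $t$ and $\nu$ as in (2), take $\gamma_{t+j}=\Phi_j(\nu)(0)$ for $0\le j\le M-t$. This proves the claim.

The claim gives (i). It also shows that $E_m$ is closed, by continuity and compactness of $\overline{\mathbb D}^M$. Semialgebraicity follows from (2) and (F1).

For (iii), fix $P_M$ and consider the $t$-th set in (2). Its slice is empty if $m_M>M-t$. Otherwise $\Phi_{M-t}(\nu)=P_MQ$ with $Q\in\mathcal S_{M-t-m_M}$. The polynomial $Q$ determines all $\Phi_j(\nu)$ with $j\le M-t$, and so leaves only finitely many possibilities for $(P_t,\dots,P_{M-1})$. These tuples thus form a set of dimension at most $2(M-t-m_M)$. Since $s_{t-1}\le t-1$, the space of all such tuples has dimension
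$$2(M-s_{t-1}-m_M)\ge2(M-t-m_M)+2.$$
This proves the bound on slices. Hence $E_m$ itself is a closed finite union of submanifolds of codimension at least $2$. Its complement in the connected manifold $X_m$ is dense and path connected. ∎

For a full pattern with $M\ge2$, define
$$m'=(m_1,\dots,m_{M-2},\;m_{M-1}+m_M-1).\tag{5}$$
This is a full pattern of length $M-1$.

**Proposition 2.** *If $F_{b,P}$ has no zero on the boundary of $\mathbb D^M$, then $\deg(F_{b,P},\mathbb D^M,0)=1$.*

*Proof.* For $P\notin E_m$ the degree is defined, by Lemma 1(i). It is independent of $b$, by the homotopy $\tau b$, $0\le\tau\le1$. It is independent of $P\notin E_m$, by Lemma 1(iii). Call this common value $D(m)$. By density and stability of the degree, it is also the value for any $P\in E_m$ for which the degree is defined.

If $M=1$, take $P_1=z$. Then $F_{b,P}(\gamma)=\gamma_1$, so $D(m)=1$.

Let $M\ge2$. Choose $P_M=zV$ with simple zeros. By the slice statement in Lemma 1(iii), we can choose $P_1,\dots,P_{M-1}$ so that $P\notin E_m$ and $P_1\cdots P_M$ has simple zeros.

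Invertible complex-linear maps preserve orientation. We may therefore replace $F_{b,P}$ by the vector of values of the $f_k$ at the zeros of the respective $P_k$. Put $\gamma'=(\gamma_1,\dots,\gamma_{M-1})$. Since $f_M(0)=\gamma_M$, this vector has the form
$$\bigl(G(\gamma',\gamma_M),\ \gamma_M\bigr).$$
The maps $(G(\gamma',\tau\gamma_M),\gamma_M)$, $0\le\tau\le1$, all have the same zeros, and none lies on the boundary. Hence
$$D(m)=\deg\bigl(G(\cdot,0),\mathbb D^{M-1},0\bigr).$$

When $\gamma_M=0$ we have $f_M=zf_{M-1}$. Since $V(0)\ne0$, the map $G(\cdot,0)$ is an invertible complex-linear transform of $F_{b,P'}$, where
$$P'=(P_1,\dots,P_{M-2},P_{M-1}V)\in X_{m'}.$$
Thus $D(m)=D(m')$, which is $1$ by induction. ∎

**Proof of A(a).** For full $m$, combine Lemma 1 and Proposition 2, taking $b=\Phi/\Phi^*$.

For general admissible $m$, increase $m_M$ by $M-s_M$ to obtain a full pattern $\tilde m$. The set
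$$E_m=\{P:(P_1,\dots,P_{M-1},z^{M-s_M}P_M)\in E_{\tilde m}\}$$
has the required properties, because Lemma 1(iii) holds for every slice. ∎

**Proof of A(b).** Fix $\Phi$. Let $Z$ be the set of $\gamma\in\mathbb D^M$ for which one of $\Phi_{n+1},\dots,\Phi_{n+M}$ has a multiple zero.

By the recurrence, the discriminant of $\Phi_{n+k}$ is a polynomial in $\gamma,\bar\gamma$. It is nonzero when $\gamma_1,\dots,\gamma_{k-1}\in\mathbb D$ and $|\gamma_k|=1$. Indeed, the zeros are then the solutions of $zf_{k-1}=-\gamma_k$, and a Blaschke product of degree $n+k$ takes each unimodular value at $n+k$ distinct points. So $Z$ is closed in $\mathbb D^M$ and has dimension less than $2M$. It follows that, for almost every $a\in\mathbb D^M$, no solution for the data $P(a)$ lies in $Z$.

On $(\mathbb D^M\setminus Z)\times\mathbb D^M$, consider
$$W(\gamma,a)=(f_{k_i}(a_i))_{i=1}^M.$$
At a zero of $W$, its derivative in $a$ is diagonal with nonzero entries. By parametric transversality, $0$ is a regular value of $W(\cdot,a)$ for almost every $a$.

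For almost every $a$, the coordinates of $a$ are also distinct and $P(a)\notin E_m$. The zeros of $F_{b,P(a)}$ then form a compact subset of $\mathbb D^M$ and are all nondegenerate. They are finite in number, and their signs sum to $1$ by Proposition 2. So their number is odd. Finally, $a\mapsto P(a)$ is onto $X_m$ and takes null sets to null sets. ∎

**Proof of A(c).** The set is semialgebraic by (F1). Choose $k$ with $s_k>k$. Each $(\gamma_1,\dots,\gamma_k)$ allows only finitely many $(P_1,\dots,P_k)$. These tuples therefore form a set of dimension at most $2k$ in a space of dimension $2s_k\ge2k+2$. ∎

## 4. Proof of Theorem B(a)

**Proposition 3.** *For $d\ge1$ and $n\ge0$, the map*
$$(V,Q)\longmapsto\bigl(V,\Phi_n(\mu_{VQ})\bigr)$$
*is a real-analytic diffeomorphism of $\mathcal S_d\times\mathcal S_n$ onto itself.*

*Proof.* The map is real-analytic, because the moments of $\mu_{VQ}$ are real-analytic and $\Phi_n$ is rational in the moments. It is onto by (F2), (F3) and Theorem A for the pattern $(0,\dots,0,d)$.

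Fix $V$ and write
$$d\mu_{VQ}=\frac{d\theta}{|V|^2q},\qquad q=\frac{|Q|^2}{c_{VQ}}.$$
Here $q$ is a positive trigonometric polynomial of degree at most $n$. Suppose $Q_1$ and $Q_2$ give the same $\Phi_n$. By (F3), the two measures give the same integral to $q_1-q_2$. Therefore
$$0=\int(q_1-q_2)\Bigl(\frac1{q_2}-\frac1{q_1}\Bigr)\frac{d\theta}{|V|^2}=\int\frac{(q_1-q_2)^2}{q_1q_2|V|^2}\,d\theta.$$
So the measures coincide, and $Q_1=Q_2$ by (F2).

It remains to show that the derivative in $Q$ is injective. Let $\dot Q$, a polynomial of degree less than $n$, lie in its kernel, and let $\dot q$ be the corresponding variation of $q$. By (F2) and (F3), the moments of order at most $n$ are smooth functions of $\Phi_n$. Their variations therefore vanish:
$$\int\frac{T\dot q}{q^2|V|^2}\,d\theta=0$$
for every trigonometric polynomial $T$ of degree at most $n$. Taking $T=\dot q$ gives $\dot q=0$.

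Hence $\operatorname{Re}(\dot Q/Q)$ is constant on the circle. The function $\dot Q/Q$ is holomorphic for $|z|\ge1$ and vanishes at infinity, so $\dot Q=0$. The analytic inverse function theorem completes the proof. ∎

Now let $m$ be a block pattern. Let $t_1<\dots<t_r=M$ be the indices $k$ with $m_k>0$, and put $t_0=0$. Then $m_{t_j}=t_j-t_{j-1}$. By Proposition 3, the pair $(\Phi_{n+t_{j-1}},P_{t_j})$ determines exactly one $\Phi_{n+t_j}$, real-analytically. Induction on $j$ proves B(a). ∎

## 5. Proof of Theorem B(b)

### 5.1. Infinitely many solutions

Take $P_k=z^{m_k}$. By (F1), condition (1) holds whenever $\gamma_j=0$ for all $j$ in the union of the intervals
$$I_k=\{j:\ k-m_k<j\le k\}\subset\{1,\dots,M\}.$$
Their lengths sum to $M$. If they cover $\{1,\dots,M\}$, they are disjoint. Then, for each $k$ with $m_k>0$, the intervals $I_1,\dots,I_k$ partition $\{1,\dots,k\}$, so $s_k=k$.

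Thus, if $m$ is not a block pattern, some $\gamma_j$ is unconstrained, and there are infinitely many solutions.

### 5.2. A linear model

To construct unsolvable data, we place the zeros near $0$, where (3) is almost linear.

Call a full pattern *irreducible* if $s_k<k$ for $0<k<M$. For a full pattern, $a\in\mathbb C^M$ and $0\le j\le M$, define the column $C_j(a)\in\mathbb C^M$ by
$$C_j(a)_i=\begin{cases}a_i^{\,k_i-j},&j\le k_i,\\0,&j>k_i,\end{cases}$$
with $0^0=1$. Put
$$\Delta_m=\det(C_1,C_2,\dots,C_M),\qquad\Gamma_m=\det(C_0,C_2,\dots,C_M).$$

**Lemma 4.** *For every full pattern, $\Delta_m\not\equiv0$. If $m$ is irreducible and $s_{M-1}>0$, there is an $a\in(\mathbb C\setminus\{0\})^M$ with $\Delta_m(a)=0$ and $\Gamma_m(a)\ne0$.*

*Proof.* Let $M\ge2$ and let $m'$ be as in (5). Setting $a_M=0$ and expanding along the last row gives
$$\Delta_m(a',0)=\pi(a')\Delta_{m'}(a'),\qquad\Gamma_m(a',0)=\pi(a')\Gamma_{m'}(a'),\tag{6}$$
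where $a'=(a_1,\dots,a_{M-1})$ and $\pi(a')=\prod_{i<M,\ k_i=M}a_i$. Since $\Delta_{(1)}=1$, the first assertion follows by induction.

We prove the second assertion by induction on $M$ as well. Its hypotheses force $M\ge3$.

*Case 1: $s_{M-2}=0$.* This includes $M=3$. Here $p=m_{M-1}\ge1$, $q=m_M\ge2$, and $p+q=M$.

Choose a monic $U$ of degree $p$ with simple nonzero zeros. Choose $c\ne0$ so that $L_0=c+z^{q-1}U$ has simple zeros. Since $\deg L_0=M-1\ge q$, it has a monic divisor $V$ of degree $q$, and $V$ is coprime to $zU$. Let $a$ list the zeros of $U$, followed by those of $V$.

Associate with $x\in\mathbb C^{M+1}$ the polynomial $L=\sum_{j=0}^Mx_jz^{M-j}$. The relation $\sum_jx_jC_j(a)=0$ says exactly that
$$zU\mid L-L(0),\qquad V\mid L.$$
If also $L(0)=0$, then $L$ is divisible by $zUV$, of degree $M+1$, so $L=0$. The space of relations is therefore spanned by $L_0$, which has $x_0=0$ and $x_1=1$. Hence $C_1,\dots,C_M$ are dependent, while $C_0,C_2,\dots,C_M$ are independent.

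*Case 2: $s_{M-2}>0$.* The pattern $m'$ satisfies the hypotheses, so induction gives a suitable point $a'$ for it. By (6), $\Delta_m(a',0)=0$ and $\Gamma_m(a',0)\ne0$. Also by (6), there is a direction $v$ with $\lambda\mapsto\Delta_m(a'+\lambda v,0)$ not identically zero.

By Hurwitz's theorem, for small $\delta\ne0$ the function $\Delta_m(a'+\lambda v,\delta)$ has a zero $\lambda_\delta$, with $\lambda_\delta\to0$ as $\delta\to0$. For small $\delta$, the point $(a'+\lambda_\delta v,\delta)$ has the required properties. ∎

### 5.3. Unsolvable data for irreducible patterns

**Proposition 5.** *Let $m$ be irreducible with $s_{M-1}>0$, and let $\Phi(0)\ne0$. Then (1) has no solution for some $P\in X_m$.*

*Proof.* Put $b=\Phi/\Phi^*$, so $b(0)\ne0$. Take a point $a^0$ as in Lemma 4. Choose a line $a(\lambda)=a^0+\lambda v$ and $\rho>0$ such that
$$\Gamma_m(a(\lambda))\ne0\quad(|\lambda|\le\rho),\qquad\Delta_m(a(\lambda))\ne0\quad(0<|\lambda|\le\rho).\tag{7}$$
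Our data will be $P(\varepsilon a(\lambda))$, for small $\varepsilon>0$ and a suitable $\lambda$. All estimates below are uniform in $|\lambda|\le\rho$, and $C_j$ means $C_j(a(\lambda))$.

For independent variables $u,y\in\mathbb C$ and $x=(x_2,\dots,x_M)\in\mathbb C^{M-1}$, define
$$h_1(w)=u+\frac{y\,w\,b(\varepsilon w)}{1+\varepsilon\bar u\,w\,b(\varepsilon w)},\qquad h_k(w)=\frac{x_k+wh_{k-1}(w)}{1+\varepsilon^{2k-2}\bar x_k\,wh_{k-1}(w)}\quad(k\ge2),\tag{8}$$
and
$$H_{\varepsilon,\lambda}(u,y,x)=\bigl(h_{k_i}(a_i(\lambda))\bigr)_{i=1}^M.$$
On any bounded set of $(u,y,x)$, this is well defined and smooth for small $\varepsilon$. At $\varepsilon=0$ it is linear:
$$H_{0,\lambda}(u,y,x)=y\,b(0)C_0+uC_1+\sum_{j=2}^Mx_jC_j.\tag{9}$$

Given $\gamma\in\mathbb D^M$, substitute
$$u=\gamma_1,\qquad y=\varepsilon(1-|u|^2),\qquad x_k=\varepsilon^{1-k}\gamma_k.\tag{10}$$
Comparing (3) and (8) gives $h_k(w)=\varepsilon^{1-k}f_k(\varepsilon w)$. Thus every solution for the data $P(\varepsilon a(\lambda))$ gives a zero of $H_{\varepsilon,\lambda}$ of the form (10).

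*Step 1: these zeros are uniformly bounded.* Under (10), and for bounded $w$, we have $h_1(w)=u+O(\varepsilon)$. For $k\ge2$, the denominator of $h_k$ equals
$$1+\varepsilon\bar\gamma_kwf_{k-1}(\varepsilon w)=1+O(\varepsilon),$$
uniformly in $\gamma$. By induction on $k$,
$$h_k(w)=uw^{k-1}+\sum_{j=2}^kx_jw^{k-j}+O\bigl(\varepsilon(1+|x|)\bigr).$$
So a solution satisfies
$$\Bigl|\sum_{j=2}^Mx_jC_j\Bigr|\le|C_1|+O\bigl(\varepsilon(1+|x|)\bigr).$$
By (7) and compactness, the left side is at least a fixed positive multiple of $|x|$. Hence $|x|\le K$ for all small $\varepsilon$, with $K$ independent of $\varepsilon$, $\lambda$ and the solution.

*Step 2: choice of $\lambda$.* Consider the holomorphic map
$$\{|\lambda|<\rho\}\times\mathbb C^{M-1}\to\mathbb C^M,\qquad(\lambda,x)\mapsto H_{0,\lambda}(1,0,x)=C_1+\sum_{j=2}^Mx_jC_j.$$
The columns $C_2,\dots,C_M$ are independent, and $\Delta_m(a(\lambda))$ vanishes exactly at $\lambda=0$. So this map has exactly one zero, $(0,x^0)$.

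An isolated zero of a holomorphic map between spaces of equal dimension has positive local degree. It therefore persists under small continuous perturbations. For small $\varepsilon$ we obtain $|\lambda_\varepsilon|<\rho$ and $x^\varepsilon$ with $|x^\varepsilon-x^0|<1$ such that
$$H_{\varepsilon,\lambda_\varepsilon}(1,0,x^\varepsilon)=0.\tag{11}$$
Enlarge $K$ so that $K\ge|x^0|+1$. Write $H=H_{\varepsilon,\lambda_\varepsilon}$ and $H^0=H_{0,\lambda_\varepsilon}$.

*Step 3: there is no solution for $\lambda=\lambda_\varepsilon$.* Work on the compact convex set
$$B=\{|u|\le1,\ |y|\le1,\ |x|\le K\}.$$
By (8), $H-H^0$ is $O(\varepsilon)$ in $C^1(B)$. By (7) and (9), $H^0$ is invertible in $(y,x)$ for fixed $u$, with uniformly bounded inverse. So there is a constant $c_1>0$ such that, for small $\varepsilon$,
$$|H(u,y,x)-H(u,0,\tilde x)|\ge c_1|y|\tag{12}$$
whenever both points lie in $B$.

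When $y=0$ we have $h_1=u$, and $\varepsilon$ enters (8) only through $\varepsilon^2$. Thus the restriction of $H-H^0$ to $B\cap\{y=0\}$ is $O(\varepsilon^2)$ in $C^1$. Since $H^0$ is linear, (11) gives, for $0\le r\le1$,
$$|H(r,0,rx^\varepsilon)|=|H(r,0,rx^\varepsilon)-rH(1,0,x^\varepsilon)|\le c_2\varepsilon^2(1-r),$$
with $c_2$ independent of $\varepsilon$ and $r$. Moreover, (8) shows that $H(\omega u,0,\omega x)=\omega H(u,0,x)$ for $|\omega|=1$. Hence
$$|H(u,0,ux^\varepsilon)|\le c_2\varepsilon^2(1-|u|)\qquad(|u|\le1).\tag{13}$$

Suppose that (1) has a solution for the data $P(\varepsilon a(\lambda_\varepsilon))$. By Step 1, the corresponding zero (10) of $H$ lies in $B$. Apply (12) with $\tilde x=ux^\varepsilon$, and then (13), to get
$$c_1\varepsilon(1-|u|^2)\le c_2\varepsilon^2(1-|u|).$$
Since $|u|<1$, this forces $c_1\le c_2\varepsilon$, which is false for small $\varepsilon$. ∎

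### 5.4. The general case

Let $m$ be full but not a block pattern, and let $\Phi(0)\ne0$. Let $k$ be the least index with $m_k>0$ and $s_k<k$. Let $t<k<t'$ be the nearest indices with $s_t=t$ and $s_{t'}=t'$.

Then $(m_1,\dots,m_t)$ is a block pattern or is empty. The pattern $(m_{t+1},\dots,m_{t'})$ is irreducible and has a nonzero entry before its last one.

Choose a measure $\mu_0$ with $\Phi_n(\mu_0)=\Phi$ such that $\Psi=\Phi_{n+t}(\mu_0)$ satisfies $\Psi(0)\ne0$. For $j\le t$, let $P_j$ be any monic divisor of $\Phi_{n+j}(\mu_0)$ of degree $m_j$. By Theorem B(a), every solution of (1) must then have $\Phi_{n+t}=\Psi$.

Choose $P_{t+1},\dots,P_{t'}$ by Proposition 5, with initial polynomial $\Psi$, and choose the remaining $P_j$ arbitrarily. Then (1) has no solution. This completes the proof of Theorem B. ∎

## 6. Proof of Corollary C

If $k_i<i$ for some $i$, the first $i$ conditions form a pattern that is not admissible. Almost every sequence has distinct entries, and $a\mapsto P(a)$ is a semialgebraic map with finite fibres. So Theorem A(c) shows that almost no sequence is realized.

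Now suppose $k_i\ge i$ for all $i$. Put $m_k=\#\{i:k_i=k\}$. Then $\delta_k=k-s_k$ is a nonnegative integer for every $k$.

Let $t_0=0$, and let $t_{l+1}>t_l$ be an index at which $\min_{k>t_l}\delta_k$ is attained. Then $\delta_k\ge\delta_{t_l}$ for all $k\ge t_l$, that is,
$$s_k-s_{t_l}\le k-t_l.$$
So every segment $(m_{t_l+1},\dots,m_{t_{l+1}})$ is admissible.

Theorem A(a) gives a null exceptional set for the points of each segment, and this set does not depend on the initial polynomial. Almost every sequence avoids all these countably many sets. For such a sequence, solve the segments successively, starting each from the last polynomial of the previous one. This produces an infinite sequence of coefficients $\Phi_k(0)\in\mathbb D$, and (F1) gives the required measure. ∎

## 7. A remark on patterns that are not full

Exceptional data can exist even when only about half of the permitted number of zeros is prescribed. For $r\ge1$ and $0<|a|<1$, no measure satisfies
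$$\Phi_2(0)=\Phi_4(0)=\dots=\Phi_{2r}(0)=0,\qquad\Phi_{2r+1}(a)=\Phi_{2r+1}(-a)=0.$$
To see this, take $b=1$ in (3). For $1\le j\le r$, the function $f_{2j+1}$ is a disk automorphism applied to $z^2f_{2j-1}$. So $f_{2j+1}(a)=f_{2j+1}(-a)$ implies $f_{2j-1}(a)=f_{2j-1}(-a)$. Descending gives $f_1(a)=f_1(-a)$, although $f_1$ is injective.

Theorem A decides generic solvability for all patterns, and Theorem B decides solvability for all data when the pattern is full. I do not determine here which patterns with $s_M<M$ are solvable for all data.
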